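\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{{\rm d}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\LP}{{\rm LP}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Twisted de Rham complexes and magic relations]{Twisted de Rham Complexes and Magic Relations\\ between Feynman Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sector of Feynman integrals has a magic relation if its integration by parts identities imply a new relation between the integrals of its subsectors. In [Crisanti G., Frellesvig H., Pokraka A., Smith S., arXiv:2605.29789] it was conjectured that this happens if and only if the critical variety of the sector has a component of positive dimension. We show that both implications are false, already at two loops. The counterexamples hold in the momentum, Baikov and Lee--Pomeransky representations. We prove that the ``only if'' part holds for all sectors once asymptotic critical points are included, and that it holds as stated for one-loop sectors and for sectors with at most two irreducible scalar products.
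\end{abstract}

\keywords{Feynman integrals; integration by parts; magic relations; twisted de Rham complex; critical points at infinity}
\subjclass[2020]{81Q30; 14F40; 32S20}

\maketitle

\section{Introduction}

We compare two properties of a sector of Feynman integrals. The first property is the existence of a \emph{magic relation}. This is a combination of the integration by parts identities \cite{CT} of the sector in which all integrals of the sector cancel, and which does not follow from the identities of the subsectors. The second property is the existence of a component of positive dimension in the \emph{critical variety} of the sector. This variety is the set of critical points with nonzero critical value of the Lee--Pomeransky polynomial, or of the Baikov polynomial on the maximal cut.

Magic relations obstruct the reduction of Feynman integrals by cuts, so one wants to detect them before the reduction is done, see \cite{MU, GLMW, CFPS}. Crisanti, Frellesvig, Pokraka and Smith \cite{CFPS} conjectured that the two properties are equivalent and based a computer test on this. They checked the conjecture in many examples. They also argued, under additional assumptions, that a sector with a zero-dimensional critical variety has no magic relations. Related phenomena are discussed in \cite{WX} and in the appendix of \cite{WY}.

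In this paper we disprove the conjecture in both directions.

We give a two-loop triangle with real masses and real momenta whose critical variety is a line and which has no magic relations. We also give two sectors which have a magic relation and an empty critical variety. One has two loops and complex momenta. The other has three loops, real momenta and a single mass. Both are built from a two-loop triangle that has one master integral and no critical points, so the count of master integrals by critical points \cite{LP} fails for it. It is known that this count needs genericity assumptions, see \cite[Appendix A]{FGL}. Here it fails because of a singularity at infinity of the kind found by Broughton \cite{Br}.

We also prove a part of the conjecture. A magic relation always forces a sequence of almost critical points that escapes to infinity. For one-loop sectors, and for sectors with at most two irreducible scalar products, it forces a critical curve.

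The integration by parts operators form a Lie algebra \cite{Le}. We map the last two terms of its chain complex to a twisted de Rham complex. Then every magic relation comes from a cohomology class of the maximal cut in degree one less than the top degree, and these classes can be counted topologically. For twisted cohomology of Feynman integrals and their cuts see \cite{LP, BBKP, MM, CP}.

Section \ref{sec DR} collects facts on the twisted de Rham complex of a polynomial. In Section \ref{sec magic} we define magic relations and formulate the results. The main ones are Theorems \ref{thm if} and \ref{thm only if}, which contain the counterexamples. In Section \ref{sec comp} we relate magic relations to cohomology and prove the positive result, Theorem \ref{thm true}. Theorems \ref{thm if} and \ref{thm only if} are proved in Sections \ref{sec pf1} and \ref{sec pf2}.

\section{The de Rham complex of a polynomial}\label{sec DR}

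The arguments of this section are standard, cf.\ \cite{Br, LP}. We use the monodromy theorem: for an algebraic map to a curve, the eigenvalues of a local monodromy on the cohomology of a fiber are roots of unity.

\subsection{Twisted cohomology}
Fix $\alpha\in\C-\Q$. For a regular function $f$ on a complex variety $V$, denote $V_f=\{f\neq0\}$. Let $\mathcal L$ be the local system on $V_f$ spanned by the branches of $f^\alpha$. Set
\[
P(V,f)=\sum_j t^j\dim H^j_c(V_f,\mathcal L).
\]
If $V$ is smooth and affine of dimension $N$, denote by $H^\bullet(V,f)$ the cohomology of the complex of algebraic forms on $V_f$ with the differential
\[
\nabla=\dd+\alpha\,\frac{\dd f}{f}\wedge .
\]
By the comparison theorem \cite{De} and Poincar\'e duality, $\dim H^j(V,f)$ is the coefficient of $t^{2N-j}$ in $P(V,f)$. In particular, if $P(V,f)=rt^N$, then $\dim H^N(V,f)=r$ and $H^{N-1}(V,f)=0$.

\subsection{Rules of calculation}
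We calculate $P$ with the exact sequence of a closed subset, the Mayer--Vietoris sequence of two closed subsets, the K\"unneth formula and the following rules.

\begin{lem}\label{lem rules}\leavevmode
\begin{enumerate}
\item[(i)] If $P=0$ for all fibers of a morphism $V\to V'$, then $P(V,f)=0$.
\item[(ii)] If $f$ is weighted homogeneous of positive degree, then $P(\C^N,f)=0$.
\item[(iii)] If $g$, $h$ are functions on $V$ and $u$ is the coordinate on $\C$, then
\[
P(V\times\C,\,g+uh)=t^2P(\{h=0\},g).
\]
\item[(iv)] If $f$ is a nonzero polynomial in one variable with $r\geq1$ distinct roots, then $P(\C,f)=(r-1)t$.
\item[(v)] If $U$, $F$ are homogeneous polynomials on $\C^N$ of degrees $L$, $L+1$, then
\[
P\big(\C^N\times\C,\ \tau((1+\tau)U+F)\big)=t\,P\big(\C^N,U+F\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from base change for direct images with compact supports. In (ii) the map $f\colon V_f\to\C^*$ is a fibration with monodromy of finite order. After the twist by $\mathcal L$ the monodromy has no eigenvalue $1$, so the cohomology vanishes. In (iii) the part over $\{h\neq0\}$ has $P=0$ by (i) and (ii), and the rest is $\{h=0\}\times\C$. In (iv) we have $H^0_c=H^2_c=0$ and the Euler characteristic is $1-r$.

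In (v) the hyperplane $\tau=-1$ has $P=0$ by (ii). On its complement the substitution $x=(1+\tau)x'$, $x\in\C^N$, turns the function into
\begin{equation}\label{tadpole}
\tau(1+\tau)^{L+1}\,(U+F)(x').
\end{equation}
It remains to apply (iv).
\end{proof}

\subsection{Critical points}
The \emph{critical variety} of a polynomial $f$ on $\C^N$ is
\[
\Crit(f)=\big\{x\in\C^N\mid \dd f(x)=0,\ f(x)\neq0\big\}.
\]
A number $c$ is an \emph{asymptotic critical value} of $f$ if there is a sequence $x_i$ such that
\[
|x_i|\to\infty,\qquad f(x_i)\to c,\qquad |x_i|\,|\dd f(x_i)|\to0 .
\]
A component of $\Crit(f)$ of positive dimension is unbounded, so it gives a nonzero asymptotic critical value.

\begin{prop}\label{prop Morse}
If $f$ has no nonzero asymptotic critical values, then $\Crit(f)$ is finite, $H^j(\C^N,f)=0$ for $j\neq N$, and $\dim H^N(\C^N,f)$ is the sum of the Milnor numbers of the points of $\Crit(f)$.
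\end{prop}

\begin{proof}
We may assume that $f$ is not constant. The variety $\Crit(f)$ is finite by the preceding observation. For small $\epsilon$ the set $\{0<|f|\leq\epsilon\}$ is fibered over the punctured disk. Its twisted cohomology vanishes by the monodromy theorem.

The assumption says that $|f|$ satisfies the Palais--Smale condition at all positive levels for the complete metric $|\dd x|/(1+|x|)$. By Morse theory \cite{Ch}, the cohomology of $\{0<|f|\leq\rho\}$ changes only when $\rho$ passes a critical level, and the relative cohomology across such a level is a sum of local groups of the critical points. Since $\log|f|=\operatorname{Re}\log f$, the local group is the cohomology of a ball relative to the Milnor fiber. It lies in degree $N$, and its dimension is the Milnor number.
\end{proof}

\subsection{Polynomials in two variables}
A nonconstant polynomial $f$ on $\C^2$ can be written as $f=\Pi(h)$, where $\Pi$ is a polynomial in one variable and the polynomial $h$ has irreducible general fibers. Let $r$ be the number of distinct roots of $\Pi$.

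\begin{prop}\label{prop two}
We have $\dim H^1(\C^2,f)=r-1$. If $r\geq2$, then $\Crit(f)$ contains a curve.
\end{prop}

\begin{proof}
Let $\mathcal K$ be the local system of $\Pi^\alpha$ on $B=\{\Pi\neq0\}\subset\C$. We calculate $H^3_c$ by the Leray spectral sequence of $h$. The group $H^2_c(B,R^1h_!\C\otimes\mathcal K)$ is the space of coinvariants of the monodromy on a general stalk. It vanishes by the monodromy theorem applied at a root of $\Pi$. The trace map $R^2h_!\C\to\C$ is surjective, and its kernel has finite support. Hence $H^3_c\cong H^1_c(B,\mathcal K)$, and this space has dimension $r-1$.

If $r\geq2$, then $\Pi'$ has a root $c$ with $\Pi(c)\neq0$, and the curve $h=c$ lies in $\Crit(f)$.
\end{proof}

\subsection{Quadratic polynomials}
\begin{lem}\label{lem quad}
For $c\neq0$ we have $P(\C^N,c+w_1^2+\dots+w_r^2)=t^{2N-r}$. If $\deg f\leq2$, then $H^{N-1}(\C^N,f)\neq0$ if and only if $\Crit(f)$ is a line. In that case $f$ is invariant under translations along this line.
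\end{lem}

\begin{proof}
The sum $w_1^2+w_2^2$ is a product of two coordinates. So rule (iii) lowers $N$ and $r$ by $2$ and gives a factor $t^2$. The cases $r=0,1$ follow from the K\"unneth formula and rule (iv). For this polynomial $\Crit(f)\cong\C^{N-r}$. Any polynomial of degree at most $2$ which is not of this form in affine coordinates is weighted homogeneous in suitable affine coordinates. Then $P=0$ and $\Crit(f)$ is empty.
\end{proof}

\section{Magic relations}\label{sec magic}

\subsection{Sectors}
Let $W$ be an $E$-dimensional complex vector space with a nondegenerate scalar product. The external momenta are vectors of $W$. Let $k_1,\dots,k_L$ be the loop momenta. Denote by $R$ the polynomial ring in the $n=L(L+1)/2+LE$ scalar products $k_i\cdot k_j$ and $k_i\cdot w$, where $w$ runs over a basis of $W$. The products $k_i\cdot w$ determine the projection $\bar k_i\in W$ of $k_i$. Set
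\[
\mu_{ij}=k_i\cdot k_j-\bar k_i\cdot\bar k_j,\qquad \Delta=\det(\mu_{ij}).
\]
Up to a nonzero constant factor, $\Delta$ is the \emph{Baikov polynomial} \cite{Ba}.

A \emph{sector} is a finite set of denominators $D_a=q_a^2-m_a^2\in R$, $a\in S$. Here $q_a$ is the sum of a vector of $W$ and a combination of the $k_i$ with coefficients $0,\pm1$. We assume that the $D_a$ are part of an affine coordinate system on $\C^n=\operatorname{Spec}R$. The other coordinates are the \emph{irreducible scalar products}. The \emph{maximal cut} is the affine space
\[
C_S=\{D_a=0,\ a\in S\}\subset\C^n .
\]
We denote by $\Delta_S$ the restriction of $\Delta$ to $C_S$.

All these data are defined over a finitely generated field $K\subset\C$. The space-time dimension $d$ is a complex number transcendental over $K$. This is the same as treating $d$ as an indeterminate.

\subsection{Momentum representation}
For $T\subset S$ set
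\[
M_T=R\big[D_a^{-1},\ a\in T\big],\qquad M_{<S}=\sum_{a\in S}M_{S-a}.
\]
The elements of $M_S$ are the integrands of the sector and of its subsectors. The integration by parts operators
\begin{equation}\label{IBP}
O_{i,q}=\frac{\partial}{\partial k_i}\cdot q,\qquad q\in\{k_1,\dots,k_L\}\cup W,
\end{equation}
span a Lie algebra $\g$ which acts on all $M_T$, see \cite{Le}. Here $O_{i,q}$ is the vector field $q\cdot\partial/\partial k_i$, with the constant $d$ added if $q=k_i$. The elements of $\g M_S$ are the \emph{integration by parts identities}. Define
\[
\Mas(S)=\frac{M_S}{M_{<S}+\g M_S},\qquad
\Mag(S)=\frac{M_{<S}\cap\g M_S}{\g M_{<S}}.
\]
The dimension of $\Mas(S)$ is the \emph{number of master integrals} of the sector. The nonzero elements of $\Mag(S)$ are the \emph{magic relations}. Symmetries of graphs are not used in these definitions.

\subsection{Lee--Pomeransky representation}
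Write
\[
\sum_{a\in S}x_aD_a=\sum_{i,j}A_{ij}\,k_i\cdot k_j+2\sum_ik_i\cdot Q_i+J
\]
with a symmetric matrix $A$. The \emph{Lee--Pomeransky polynomial} \cite{LP} is
\begin{equation}\label{UF}
G_S=U+F,\qquad U=\det A,\qquad F=\sum_{i,j}(\adj A)_{ij}\,Q_i\cdot Q_j-JU .
\end{equation}
By Euler's identity, $G_S=U/(L+1)$ at a critical point. Hence $U\neq0$ on $\Crit(G_S)$.

For $T\subset S$, the polynomial $G_T$ is obtained from $G_S$ by setting $x_a=0$ for $a\notin T$. The integrands of $T$ form the space $\mathcal O_T=\C[x_a,\ a\in T]\big[G_T^{-1}\big]$. They are integrated over the positive orthant with the weight $G_T^{-d/2}$. Let $\nabla_a=\partial_a-\frac d2\,\partial_aG_T/G_T$. A vector field $\phi=(\phi_a)_{a\in T}$ with coefficients in $\mathcal O_T$ gives the identity
\[
\rho_T(\phi)=\sum_{a\in T}\nabla_a\phi_a+\sum_{a\in T}\phi_a|_{x_a=0}\ \in\ \mathcal O_T\oplus\bigoplus_{a\in T}\mathcal O_{T-a},
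\]
see \cite[Section 2.1]{CFPS}. Let $\mathcal R\subset\bigoplus_{T\neq S}\mathcal O_T$ be the span of all $\rho_T(\phi)$ with $T\neq S$. Define
\[
\Mas^\LP(S)=\mathcal O_S\Big/\sum_a\nabla_a\mathcal O_S,\qquad
\Mag^\LP(S)=\Big(\mathcal R+\Big\{\rho_S(\phi)\ \Big|\ \sum_a\nabla_a\phi_a=0\Big\}\Big)\Big/\mathcal R .
\]

The conjecture of \cite{CFPS} says that a sector has a magic relation if and only if its critical variety has a component of positive dimension. It can be read with $\Mag(S)$ or $\Mag^\LP(S)$, and with $\Crit(\Delta_S)$ or $\Crit(G_S)$. Our examples contradict each of these readings.

\subsection{Four sectors}
Let $p_1^2=0$, and let $\sigma=2p_1\cdot p_2$ be any nonzero number. Consider the two-loop triangle with loop momenta $k$, $l$, external momenta $p_1$, $p_2$, $-p_1-p_2$ and denominators
\begin{gather*}
D_1=k^2-m_1^2,\qquad D_2=(k+p_1)^2-m_2^2,\qquad D_3=l^2-m_3^2,\\
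D_4=(l+p_2)^2-m_4^2,\qquad D_5=(k+l)^2-m_5^2 .
\end{gather*}
We set the mass scale to $1$. Except in Sector III, the space $W$ is spanned by $p_1$ and $p_2$.

\smallskip
\emph{Sector} I is the triangle with $p_2^2=1$ and $(m_1^2,\dots,m_5^2)=(1,1,1,2,2)$.

\smallskip
\emph{Sector} II is the triangle with $p_2^2=0$ and $(m_1^2,\dots,m_5^2)=(1,0,1,1,0)$.

\smallskip
\emph{Sector} III is obtained from Sector II by splitting the leg $p_2$ into two lightlike legs $\frac12p_2\pm e$. The space $W$ has a basis $p_1,p_2,e,e'$, where $e$, $e'$ are orthogonal to $p_1$, $p_2$ and $e^2=e'^2=0$, $e\cdot e'=1$. The new denominator is
\[
D_6=\big(l+\tfrac12p_2+e\big)^2-1 .
\]

\emph{Sector} IV is obtained from Sector II by inserting a one-loop bubble in the leg $p_1$. There is a third loop momentum $j$, and the new denominators are
\[
D_6=j^2-1,\qquad D_7=(j+p_1)^2-1 .
\]

For real $\sigma$, Sectors I, II and IV have real Minkowski kinematics. Sector III needs complex momenta or signature $(2,2)$.

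\subsection{Main results}

\begin{thm}\label{thm if}
For Sector {\rm I}, each of the varieties $\Crit(\Delta_S)$ and $\Crit(G_S)$ is a line, and
\[
\Mag(S)=0,\qquad\Mag^\LP(S)=0 .
\]
\end{thm}

\begin{thm}\label{thm only if}
For Sectors {\rm II}, {\rm III} and {\rm IV}, the varieties $\Crit(\Delta_S)$ and $\Crit(G_S)$ are empty. Sector {\rm II} has exactly one master integral in both representations. For Sectors {\rm III} and {\rm IV},
\[
\Mag(S)\neq0,\qquad\Mag^\LP(S)\neq0 .
\]
For Sector {\rm IV}, a magic relation is given by the identity
\begin{equation}\label{explicit}
\frac{\partial}{\partial j}\cdot\frac{p_1}{D_1\cdots D_7}
=\frac1{D_1\cdots D_5}\left(\frac1{D_7^2}-\frac1{D_6^2}\right).
\end{equation}
\end{thm}

\begin{rem}
The equality of the two integrals in \eqref{explicit} also follows from the shift $j\mapsto j+p_1$, as it does for the bubble alone. The content of the theorem is that it does not follow from the integration by parts identities of the subsectors, although the critical variety is empty.
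\end{rem}

\subsection{What remains of the conjecture}

\begin{thm}\label{thm true}
Let $S$ be any sector.
\begin{enumerate}
\item[(i)] If $\Mag(S)\neq0$, then $\Delta_S$ has a nonzero asymptotic critical value.
\item[(ii)] If $L=1$, then $\Mag(S)\neq0$ if and only if $\Crit(\Delta_S)$ is a line.
\item[(iii)] If $\dim C_S\leq2$ and $\Mag(S)\neq0$, then $\Crit(\Delta_S)$ contains a curve. If $\dim C_S=2$ and $\Delta_S=\Pi(h)$ as in Proposition {\rm\ref{prop two}}, then $\dim\Mag(S)\leq r-1$.
\end{enumerate}
Parts {\rm(i)} and {\rm(ii)} also hold with $\Mag^\LP(S)$ and $G_S$ in place of $\Mag(S)$ and $\Delta_S$.
\end{thm}

By part (ii), examples like Sectors I and III do not exist at one loop.

\section{Comparison of complexes}\label{sec comp}

\subsection{Lie algebra chains and differential forms}
Set $\gamma=(d-E-L-1)/2$. From now on the exponent $\alpha$ of Section \ref{sec DR} is $\gamma$ for Baikov polynomials and $-d/2$ for Lee--Pomeransky polynomials.

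Let $\mathcal D$ be the ring of differential operators on $\C^n$, and let $\vol$ be the standard volume form. For a left $\mathcal D$-module $M$, denote by $\Omega^\bullet(M)$ the complex of forms with coefficients in $M\big[\Delta^{-1}\big]$ and with the differential $\nabla=\dd+\gamma\,\dd\Delta/\Delta\wedge$. This complex is an exact functor of $M$.

We use the coordinates $\mu_{ij}$, $\bar k_i$ on $\C^n$. The change of coordinates has constant Jacobian. Denote $v_{i,q}=q\cdot\partial/\partial k_i$. For $q\in W$ this field translates $\bar k_i$ and does not change $\mu$. For $q=k_j$ it equals $\bar k_j\cdot\partial/\partial\bar k_i+e_{ij}$, where the $e_{ij}$ generate the action of $GL_L$ on the symmetric matrices $\mu$. We have $e_{ij}\Delta=2\delta_{ij}\Delta$ and $\operatorname{div}e_{ij}=(L+1)\delta_{ij}$. Since $E+L+1+2\gamma=d$, we get
\[
\nabla\big(f\,\iota_{v_{i,q}}\vol\big)=(O_{i,q}f)\,\vol,\qquad f\in M .
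\]
Thus the maps $O_{i,q}\otimes f\mapsto f\,\iota_{v_{i,q}}\vol$ and $f\mapsto f\,\vol$ define a homomorphism from the complex $\g\otimes M\to M$ to the complex $\Omega^{n-1}(M)\to\Omega^n(M)$. For a comparison of this kind on the line, with $\mathfrak{sl}_2$-valued functions in place of $\g$, see \cite{SV, SlV}.

\begin{prop}\label{prop comp}
The induced map $M/\g M\to H^n(\Omega^\bullet(M))$ is an isomorphism.
\end{prop}

\begin{proof}
We use two facts about the ideal generated by the partial derivatives of $\det\mu$, that is, by the submaximal minors of a generic symmetric matrix.
\begin{itemize}
\item The ideal is of linear type: the homogeneous polynomial relations between its generators, with coefficients in $\C[\mu]$, are generated by the linear ones \cite{Ko}.
\item The linear relations are generated by those given by the vector fields of $\mathfrak{sl}_L$ \cite{Jo}, cf.\ \cite{BGLSZ}.
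\end{itemize}
For $L\leq2$ both facts are elementary.

Let $I\subset\mathcal D$ be the left ideal generated by the transposes of the operators \eqref{IBP}. It is generated by the derivatives in the $\bar k_i$ and by the operators $e_{ij}-2\gamma\delta_{ij}$. It annihilates $\Delta^\gamma$. We show that it is the whole annihilator by the usual argument with symbols, cf.\ \cite{CN}.

Let $\Theta\Delta^\gamma=0$. We may assume that $\Theta$ involves only the variables $\mu$ and is defined over $\Q[\gamma]$. Using $\sum_ie_{ii}-2L\gamma\in I$, we eliminate $\gamma$. Since $\gamma$ is transcendental, we then have $\Theta\Delta^s=0$ for all $s$. The leading coefficient in $s$ shows that the principal symbol of $\Theta$ vanishes on $\dd\Delta$. By the two facts, this symbol lies in the ideal generated by the symbols of the fields of $\mathfrak{sl}_L$, and these fields lie in $I$. By induction on the order, $\Theta\in I$.

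The Bernstein functional equation gives $\mathcal D\Delta^\gamma=R\big[\Delta^{-1}\big]\Delta^\gamma$. Hence the right module $\mathcal D/\g\mathcal D$ is isomorphic to $R\big[\Delta^{-1}\big]\Delta^\gamma\vol$. Tensoring with $M$ over $\mathcal D$ proves the proposition.
\end{proof}

The exact forms in $\Omega^n(M_S)$ are the integration by parts identities of the Baikov representation. So the momentum and Baikov representations have the same magic relations.

\subsection{Cuts}
Let $b\in S$. The monomial bases show that
\[
M_{<S}\Big/\sum_{a\neq b}M_{S-a}\ \cong\ M_{S-b}/M_{<(S-b)} .
\]
This gives a map $\pi_b\colon M_{<S}/\g M_{<S}\to\Mas(S-b)$.

\begin{lem}\label{lem cut}
Let $N=\dim C_S$.
\begin{enumerate}
\item[(i)] We have $\Mas(S)\cong H^N(C_S,\Delta_S)$, and the class of $\prod_{a\in S}D_a^{-1}$ goes to the class of a constant volume form.
\item[(ii)] The space $\Mag(S)$ is a quotient of $H^{N-1}(C_S,\Delta_S)$.
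\item[(iii)] If $P(C_{S-b}-C_S,\Delta)=0$, then $\pi_b$ maps $\Mag(S)$ onto $\Mas(S-b)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $T\subset S$ set $M^T=M_S/\sum_{a\in T}M_{S-a}$. The coordinates $D_a$, $a\in T$, act on $M^T$ locally nilpotently. Hence the power series $(\Delta/\Delta_T)^\gamma$ in these coordinates acts on $M^T\big[\Delta^{-1}\big]=M^T\big[\Delta_T^{-1}\big]$. Conjugation by this series replaces $\Delta$ by $\Delta_T$ in $\nabla$. After that $\Omega^\bullet(M^T)$ is the tensor product of a complex on $C_T$ and of the de Rham complexes of the modules $\C\big[D_a^{\pm1}\big]/\C[D_a]$. The cohomology of the latter is spanned by $\dd D_a/D_a$. Therefore
\begin{equation}\label{residue}
H^{i}\big(\Omega^\bullet(M^T)\big)\cong H^{i-|T|}\Big(C_T-\bigcup_{a\in S-T}\{D_a=0\},\ \Delta\Big).
\end{equation}
For $T=S$ and $i=n$ this gives (i), by Proposition \ref{prop comp}. The sequence $0\to M_{<S}\to M_S\to M^S\to0$ gives an exact sequence
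\[
H^{N-1}(C_S,\Delta_S)\longrightarrow M_{<S}/\g M_{<S}\longrightarrow M_S/\g M_S .
\]
The kernel of the second arrow is $\Mag(S)$. This proves (ii).

In (iii), formula \eqref{residue} with $T=S-b$ shows that $M^T=\g M^T$. So for every $f\in M_{S-b}$ there is $f'\in\sum_{a\neq b}M_{S-a}$ such that $f-f'\in\g M_S$. Then $f-f'$ defines an element of $\Mag(S)$, and $\pi_b$ sends it to the class of $f$.
\end{proof}

\subsection{Boundary terms}
By definition, $\Mas^\LP(S)=H^{|S|}(\C^S,G_S)$.

\begin{lem}\label{lem LP}\leavevmode
\begin{enumerate}
\item[(i)] The space $\Mag^\LP(S)$ is a quotient of $H^{|S|-1}(\C^S,G_S)$.
\item[(ii)] Assume that $G_S$ is invariant under translations along a vector $(c_a)\in\C^S$ with $c_b=1$. Then $\Mag^\LP(S)$ maps onto $\Mas^\LP(S-b)$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector fields with $\sum_a\nabla_a\phi_a=0$ are the closed forms of degree $|S|-1$. The exact ones are $\phi_a=\sum_{a'}\nabla_{a'}\psi_{aa'}$ with $\psi$ skew-symmetric. For them
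\[
\rho_S(\phi)=\sum_a\rho_{S-a}\big((\psi_{aa'}|_{x_a=0})_{a'\neq a}\big),
\]
since the terms on the faces $x_a=x_{a'}=0$ cancel in pairs. This proves (i).

The projection $\bigoplus_{T\neq S}\mathcal O_T\to\mathcal O_{S-b}\to\Mas^\LP(S-b)$ vanishes on $\mathcal R$. Extend $f\in\mathcal O_{S-b}$ to a translation invariant element of $\mathcal O_S$ and set $\phi_a=c_af$. Then $\sum_a\nabla_a\phi_a=0$, and the projection of $\rho_S(\phi)$ is the class of $f$.
\end{proof}

\begin{rem}
By the Bernstein functional equation, $\Mas^\LP(S-b)$ is spanned by monomials. So in (ii) the field $\phi$ can be chosen polynomial and independent of $d$, with $\sum_a\phi_a\partial_aG_S=0$ and $\sum_a\partial_a\phi_a=0$.
\end{rem}

\subsection{Proof of Theorem \ref{thm true}}
By Lemmas \ref{lem cut}(ii) and \ref{lem LP}(i), a magic relation requires nonzero cohomology one degree below the top. Hence part (i) follows from Proposition \ref{prop Morse}, and the ``only if'' statement of part (ii) follows from Lemma \ref{lem quad}.

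In part (iii) there is no such cohomology if $\dim C_S=0$ or $\Delta_S=0$. If $\Delta_S$ is a nonzero constant, then all of $C_S$ is critical. If $\Delta_S$ is not constant, we apply rule (iv) or Proposition \ref{prop two}.

It remains to prove the ``if'' statement of part (ii). Let $L=1$, and let $\Crit(G_S)$ be a line. By Lemma \ref{lem quad}, $G_S$ is invariant along a vector $(c_a)$ with $c_b=1$ for some $b$. Then $\Mas^\LP(S-b)\cong H^{|S|-1}(\C^S,G_S)\neq0$, and Lemma \ref{lem LP}(ii) applies.

Now let $\Crit(\Delta_S)$ be a line. Shift the loop momentum $k$ so that $D_1=k^2-m_1^2$. Then $C_S$ is the affine subspace of $W$ given by the equations $D_a-D_1=0$, and $\Delta_S=m_1^2-\bar k^2$. By Lemma \ref{lem quad}, $\Delta_S$ is invariant along a nonzero vector $w$ tangent to $C_S$. Hence $w^2=0$, and $w\cdot k=0$ on $C_S$. Therefore
\[
2w\cdot k=\sum_{a\neq1}c_a(D_a-D_1)
\]
with some $c_b\neq0$. On $C_{S-b}$ the translation by $uw$ preserves $D_b$ and changes $\Delta$ to $\Delta-uc_bD_b$. By rules (i) and (ii), $P(C_{S-b}-C_S,\Delta)=0$. It follows that $P(C_{S-b},\Delta)=P(C_S,\Delta_S)=t^{N+1}$, where $N+1=\dim C_{S-b}$. So $\Mas(S-b)\neq0$, and Lemma \ref{lem cut}(iii) applies. Theorem \ref{thm true} is proved.

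\section{Proof of Theorem \ref{thm if}}\label{sec pf1}

By Lemmas \ref{lem cut}(ii) and \ref{lem LP}(i), it is enough to find the critical varieties of Sector I and to prove that
\[
P(C_S,\Delta_S)=3t^2,\qquad P\big(\C^5,G_S\big)=3t^5 .
\]

\subsection{The Baikov polynomial}
The equations of the cut are
\[
k^2=l^2=1,\qquad k\cdot p_1=l\cdot p_2=k\cdot l=0 .
\]
We introduce coordinates $\xi$, $\eta$ on $C_S$ by $\bar k=\frac2\sigma\xi p_1$ and $\bar l=\eta\big(p_2-\frac2\sigma p_1\big)$. Then $\mu_{11}=1$, $\mu_{22}=1+\eta^2$, $\mu_{12}=-\xi\eta$, and
\[
\Delta_S=1+\eta^2\big(1-\xi^2\big).
\]
The critical points are given by $\xi\eta^2=\eta(1-\xi^2)=0$. They form the line $\eta=0$, on which $\Delta_S=1$. This line has $P=t^2$.

On the complement of the line we use the coordinates $\eta$ and $w=\xi\eta$, in which $\Delta_S=1+\eta^2-w^2$. By Lemma \ref{lem quad} this quadratic polynomial has $P=t^2$ on the $(\eta,w)$-plane and $P=t$ on the line $\eta=0$ of that plane. Hence the set $\{\eta\neq0\}$ has $P=2t^2$. Therefore $P(C_S,\Delta_S)=3t^2$.

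\subsection{The Lee--Pomeransky polynomial}
For the triangle we use the linear coordinates
\begin{equation}\label{XYZ}
X=x_1+x_2,\qquad Y=x_3+x_4,\qquad Z=x_5,\qquad u=x_2,\qquad v=x_4 .
\end{equation}
Then
\[
A=\begin{pmatrix}X+Z&Z\\ Z&Y+Z\end{pmatrix},\qquad Q_1=up_1,\qquad Q_2=vp_2,\qquad U=XY+XZ+YZ .
\]
For Sector I formula \eqref{UF} gives
\[
G_S=g-\sigma Zuv,\qquad g=U(1+X+Y+2Z)+(X+Z)v^2 .
\]
In the coordinates $w=X+Y+2Z$ and $w_\pm=X-Y\pm2\sqrt{-1}\,Z$ we have
\begin{equation}\label{vacuum}
g|_{v=0}=\tfrac14(1+w)\big(w^2-w_+w_-\big).
\end{equation}

At a point of $\Crit(G_S)$ we have $Zv=0$ and $2(X+Z)v=\sigma Zu$. If $v\neq0$, then $Z=X=0$, which contradicts $U\neq0$. So $v=0$, and $(X,Y,Z)$ lies in the critical variety of \eqref{vacuum}. This gives $w_\pm=0$ and $w=-2/3$. Hence $\Crit(G_S)$ is the line
\[
X=Y=-\tfrac13,\qquad Z=v=0,\qquad u\in\C .
\]
On this line $G_S=1/27$.

Rule (iii), applied to $u$, gives $P(\C^5,G_S)=t^2P(\{Zv=0\},g)$. We calculate $P$ for the two components of $\{Zv=0\}\subset\C^4$ and for their intersection.
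\begin{itemize}
\item On $v=0$, rule (iii) applied to $w_-$ in \eqref{vacuum} gives $P=t^2P(\C,w^2(1+w))=t^3$.
\item On $Z=0$ we have $g=X\big((1+X)Y+Y^2+v^2\big)$. Rule (v) and Lemma \ref{lem quad} give $P=tP(\C^2,Y+Y^2+v^2)=t^3$.
\item On $Z=v=0$, rules (v) and (iv) give
\begin{equation}\label{two tadpoles}
P\big(\C^2,XY(1+X+Y)\big)=t^2 .
\end{equation}
\end{itemize}
By the Mayer--Vietoris sequence, $P(\{Zv=0\},g)=3t^3$. Therefore $P(\C^5,G_S)=3t^5$. Theorem \ref{thm if} is proved.

\subsection{Syzygies}
In \cite{CFPS} magic relations are studied through syzygies and Koszul cohomology. The next proposition shows that Sector I has no candidate for a magic relation in that language either: every divergence-free syzygy is a Koszul syzygy.

\begin{prop}
Let $f$ be the polynomial $\Delta_S$ or $G_S$ of Sector {\rm I}, and let $N$ be the number of its variables. Let $\theta$ be an $(N-1)$-form on $\{f\neq0\}$, independent of $d$, such that $\dd\theta=0$ and $\dd f\wedge\theta=0$. Then $\theta=\dd f\wedge\theta'$ for a regular form $\theta'$ on $\{f\neq0\}$.
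\end{prop}

\begin{proof}
We have $\nabla\theta=0$ and $H^{N-1}(\C^N,f)=0$. So $\theta=\nabla\psi$, where $\psi$ depends rationally on $\alpha$. Let $\alpha^m\psi_m$ be the leading term of $\psi$ at $\alpha=\infty$. If $m\geq0$, then $\dd f\wedge\psi_m=0$. Since $\Crit(f)$ has codimension $N-1$, the Koszul complex of $\dd f$ is exact in degrees less than $N-1$. Hence $\psi_m=\dd f/f\wedge\chi$, and subtracting $\nabla(\alpha^{m-1}\chi)$ from $\psi$ lowers $m$. When $m\leq-1$, the constant term of the equation $\theta=\nabla\psi$ gives the statement.
\end{proof}

\section{Proof of Theorem \ref{thm only if}}\label{sec pf2}

\subsection{Sector II}
The equations of the cut are
\[
k^2=l^2=1,\qquad 2k\cdot p_1=-1,\qquad l\cdot p_2=0,\qquad k\cdot l=-1 .
\]
We introduce coordinates by $\bar k=(2\xi p_1-p_2)/\sigma$ and $\bar l=\eta p_2$. The matrix $\mu$ and its determinant become
\[
\mu^0=\begin{pmatrix}1+2\xi/\sigma&-1-\xi\eta\\-1-\xi\eta&1\end{pmatrix},\qquad
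\Delta_0=1+\frac{2\xi}\sigma-(1+\xi\eta)^2 .
\]
At a critical point $\eta(1+\xi\eta)=1/\sigma$ and $\xi(1+\xi\eta)=0$. Hence $\xi=0$ and $\Delta_0=0$. So $\Crit(\Delta_0)$ is empty.

The polynomial $\Delta_0$ vanishes on the line $\xi=0$. Outside this line we use the coordinates $\xi$ and $w=1+\xi\eta$, in which $\Delta_0=1+2\xi/\sigma-w^2$. This quadratic polynomial has $P=0$ on the $(\xi,w)$-plane by rule (iii), and $P=t$ on the line $\xi=0$ of that plane by rule (iv). Therefore
\begin{equation}\label{P II}
P\big(\C^2,\Delta_0\big)=t^2 .
\end{equation}

In the coordinates \eqref{XYZ} the Lee--Pomeransky polynomial is
\[
G_0=U(1+X+Y-u)-\sigma Zuv .
\]
At a point of $\Crit(G_0)$ we have $\sigma Zv=-U\neq0$ and $Zu=0$. So $u=0$ and $1+X+Y\neq0$. The equations $\partial_ZG_0=0$ and $\partial_XG_0=\partial_YG_0$ now give $X+Y=0$ and $X=Y$. This contradicts $U\neq0$. So $\Crit(G_0)$ is empty.

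Rule (iii), applied to $v$, reduces the calculation of $P$ to the function $U(1+X+Y-u)$ on $\{Zu=0\}\subset\C^4$.
\begin{itemize}
\item On $Z=0$ it is a product of three affine coordinates, so $P=0$.
\item On $u=0$, rule (iii) applied to $Z$ leaves the function $-X^2$ on the line $X+Y=0$, so $P=0$.
\item On $Z=u=0$ we have $P=t^2$ by \eqref{two tadpoles}.
\end{itemize}
By the Mayer--Vietoris sequence the union has $P=t^3$. Therefore
\begin{equation}\label{P II LP}
P\big(\C^5,G_0\big)=t^5 .
\end{equation}
By \eqref{P II} and \eqref{P II LP}, Sector II has one master integral in both representations.

\begin{rem}
Proposition \ref{prop Morse} does not apply to $\Delta_0$. On the curve $\eta(1+\xi\eta)=1/\sigma$ we have $\Delta_0\to1$ and $|\dd\Delta_0|=O\big(|\eta|^{-2}\big)$ as $\eta\to\infty$. So $1$ is an asymptotic critical value.
\end{rem}

\subsection{Sector III}
The vector $e$ is orthogonal to itself and to $p_1$, $p_2$. So it drops out of \eqref{UF}, and
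\[
G_S=G_0\big(x_1,x_2,x_3+\tfrac12x_6,x_4+\tfrac12x_6,x_5\big).
\]
Hence $\Crit(G_S)$ is empty. The polynomial $G_S$ is invariant along $\big(0,0,-\frac12,-\frac12,0,1\big)$. By Lemma \ref{lem LP}(ii) and \eqref{P II LP}, we have $\Mag^\LP(S)\neq0$.

On the six-dimensional cut $C_{S-6}$ we introduce coordinates by
\[
\bar k=(2\xi p_1-p_2)/\sigma+u_1e+z_1e',\qquad \bar l=\eta p_2+u_2e+z_2e' .
\]
Let $\mathbf u$, $\mathbf z$ be the columns with entries $u_i$, $z_i$. Then
\[
\Delta=\det\big(\mu^0-\mathbf z\mathbf u^{\rm T}-\mathbf u\mathbf z^{\rm T}\big),\qquad D_6=2z_2 .
\]
Setting $z_2=0$, we get
\[
\Delta_S=1+2\xi/\sigma-2z_1u_1-(1+\xi\eta+z_1u_2)^2 .
\]
At a critical point $z_1=0$. Then $\Delta_S=\Delta_0$, and $(\xi,\eta)$ is a critical point of $\Delta_0$. So $\Crit(\Delta_S)$ is empty.

Fix $\xi$, $\eta$ and $\mathbf z\neq0$, and consider $\Delta$ as a function of $\mathbf u$. Acting by $SL_2$, we may assume that $\mathbf z=(0,1)^{\rm T}$. Then the upper left entry $c$ of the matrix does not depend on $\mathbf u$. The off-diagonal entry $w_1$ and the lower right entry $w_2$ are affine coordinates on the $\mathbf u$-plane. The determinant $cw_2-w_1^2$ is weighted homogeneous. By rules (i) and (ii), the subsets $\{z_2\neq0\}$ and $\{\mathbf z\neq0\}$ of $C_{S-6}$ have $P=0$. Together with \eqref{P II} this gives
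\[
P(C_{S-6}-C_S,\Delta)=0,\qquad P(C_{S-6},\Delta)=P(\{\mathbf z=0\},\Delta_0)=t^4\cdot t^2=t^6 .
\]
By Lemma \ref{lem cut}(i), $\dim\Mas(S-6)=1$. By Lemma \ref{lem cut}(iii), $\Mag(S)\neq0$.

\subsection{Sector IV}
Write $G_0=U_0+F_0$ as in \eqref{UF}, and set $\tau=x_6+x_7$. Then
\[
G_S=\tau\big((1+\tau)U_0+F_0\big).
\]
For $\tau\neq-1$ we use the coordinates of \eqref{tadpole}. They show that a point of $\Crit(G_S)$ would give a point of $\Crit(G_0)$. For $\tau=-1$ the function is $-F_0$, which is homogeneous and vanishes at its critical points. So $\Crit(G_S)$ is empty.

By rule (v) and \eqref{P II LP}, $\dim\Mas^\LP(S-7)=1$. The polynomial $G_S$ is invariant along $(0,\dots,0,-1,1)$. By Lemma \ref{lem LP}(ii), $\Mag^\LP(S)\neq0$.

On the cut $C_{S-7}$ we use the coordinates $\xi,\eta,u,z,\nu_1,\nu_2$, where
\[
\bar\jmath=up_1+zp_2/\sigma,\qquad \nu_1=\mu_{13}-\mu_{12}\mu_{23},\qquad \nu_2=\mu_{23}.
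\]
Their Jacobian with respect to affine coordinates is constant. We have $\mu_{33}=1-uz$ and
\[
\Delta=\Delta_0\big(1-uz-\nu_2^2\big)-\nu_1^2,\qquad D_7=z .
\]
Thus $\Delta_S=\Delta_0(1-\nu_2^2)-\nu_1^2$. At a point of $\Crit(\Delta_S)$ we would have $\nu_1=\nu_2=0$ and $(\xi,\eta)\in\Crit(\Delta_0)$. So $\Crit(\Delta_S)$ is empty.

The field $p_1\cdot\partial/\partial j$ sends both $D_6$ and $D_7$ to $2j\cdot p_1=D_7-D_6$. This proves identity \eqref{explicit}. Its right-hand side lies in $M_{<S}$, so it defines an element of $\Mag(S)$. We have
\[
\frac{\partial}{\partial j}\cdot\frac j{D_6}=\frac{d-2}{D_6}-\frac2{D_6^2}.
\]
Hence $\pi_7$ sends this element to the class of $\big(1-\frac d2\big)(D_1\cdots D_6)^{-1}$. By Lemma \ref{lem cut}(i), it remains to prove the following statement.

\begin{lem}
The form $\omega=\dd\xi\,\dd\eta\,\dd u\,\dd z\,\dd\nu_1\,\dd\nu_2$ has a nonzero class in $H^6(C_{S-7},\Delta)$.
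\end{lem}

\begin{proof}
Assume that $\omega=\nabla\theta$. This is a linear equation over $K(\gamma)$, so we may take $\theta$ rational in $\gamma$. We may then replace $\gamma$ by a real number much larger than the order of the pole of $\theta$ along $\Delta=0$.

Set $\lambda=1+2\xi/\sigma$. Define a six-dimensional chain $\Gamma$ by the formulas
\[
|\xi|=|\sigma|/4,\qquad 1+\xi\eta=y\sqrt\lambda,\qquad \nu_1=y'\sqrt{\lambda(1-y^2)},\qquad u=z^*,
\]
where $z^*$ is the complex conjugate of $z$, and $y$, $y'$, $\nu_2$ are real with
\[
|y|\leq1,\qquad \beta:=|z|^2+\nu_2^2+y'^2\leq1 .
\]
Since $|\lambda-1|=1/2$, the powers of $\lambda$ are single-valued on $\Gamma$. We have $\Delta=\lambda(1-y^2)(1-\beta)$ on $\Gamma$. So $\Delta^\gamma$ has a single-valued branch on $\Gamma$, and $\Delta$ vanishes on the boundary of $\Gamma$. By Stokes' theorem, $\int_\Gamma\Delta^\gamma\omega=0$.

On the other hand, up to a nonzero constant this integral equals
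\[
\oint\lambda^{\gamma+1}\,\frac{\dd\xi}\xi\ \cdot\ \int_{-1}^1\big(1-y^2\big)^{\gamma+1/2}\dd y\ \cdot\ \int_{\beta\leq1}(1-\beta)^\gamma ,
\]
where the last integral is over the unit ball in $\mathbb R^4$. The first factor is $2\pi\sqrt{-1}$, and the other two are positive. This is a contradiction.
\end{proof}

Theorem \ref{thm only if} is proved.

\end{document}
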